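# Privacy amplification with few random bits: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li (2010) gave a protocol for privacy amplification against an active adversary whose authentication stage uses $\Theta(\ell+\log n)$ random bits and loses $n^\gamma(\ell+\log n)$ bits of entropy, for secrets of min-entropy $n^\beta$. We give a simpler protocol, whose robustness follows from one counting argument and two union bounds. It also reduces the entropy loss to $O(\ell+\log n)$ and works down to min-entropy $O(\ell+\log n)$. The only pseudorandom object taken as a black box is an ordinary seeded extractor.

## 1. Introduction

Alice and Bob share an $n$-bit secret $W$ of min-entropy at least $k$, and each has private random bits. An unbounded adversary Eve controls their channel. She repeatedly delivers a message of her choice to a party of her choice, and at once sees what that party sends next. A party that rejects, or never finishes, outputs $\perp$. We may assume that Eve is deterministic. Let $V$ be her view.

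A *$(k,m,\delta,\varepsilon)$ privacy amplification protocol* has outputs $K_A,K_B\in\{0,1\}^m\cup\{\perp\}$ with three properties.

- **Correctness.** If Eve is passive, then $K_A=K_B\ne\perp$.
- **Robustness.** The probability that $K_A\neq K_B$ and neither is $\perp$ is at most $\delta$.
- **Extraction.** For $K\in\{K_A,K_B\}$, the pair $(V,K)$ is within statistical distance $\varepsilon$ of $(V,K^*)$. Here $K^*=\perp$ if $K=\perp$, and otherwise $K^*$ is a fresh uniform string.

This is the standard form of the extraction condition [DW, DLWZ]; see also Section 5.

Our subject is the first main theorem of [Li10]. (That paper's separate results on weak local sources are not treated here.)

> **Li's theorem.** Let $0<\gamma<\beta<1$ and $k\ge n^\beta$. There is an efficient $(k,m,2^{-\ell},\varepsilon)$ privacy amplification protocol with $\Theta(\ell+\log n)$ random bits and key length $m=k-n^\gamma(\ell+\log n)-O(\log(1/\varepsilon))$.

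Throughout, $0<\varepsilon\le 1/2$, logarithms are binary, and
$$L=\ell+\lceil\log(n/\varepsilon)\rceil+4 .$$
Li's bound on random bits presupposes $\log(1/\varepsilon)=O(\ell+\log n)$, as Section 5 shows. In that range $L=\Theta(\ell+\log n)$.

### Previous results

The table omits the seed and the loss of the extractor that produces the final key.

| Protocol | Random bits | Entropy loss | Rounds |
|---|---|---|---|
| Renner–Wolf [RW], Kanukurthi–Reyzin [KR] | $O(L^2)$ | $O(L^2)$ | $O(L)$ |
| Dodis–Wichs [DW] | $O(L^2)$ | $O(L^2)$ | 2 |
| Chandran–Kanukurthi–Ostrovsky–Reyzin [CKOR] | $O(L\log n)$ | $O(L)$ | $O(L)$ |
| Li [Li10] | $O(L)$ | $n^\gamma L$ | $O(L)$ |
| Li [Li23] | $O(L)$ | $O(L)$ | 2 |
| This paper | $O(L)$ | $O(L)$ | $O(L)$ |

We know of two earlier proofs that reach $O(L)$ random bits over the whole range of Li's theorem. The one in [Li23] gives the best parameters, but it needs optimal non-malleable extractors, which rest on a long chain of reductions.

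The one in [Li10] is more elementary. It uses phases of two-way challenges with exponentially growing lengths. Its analysis distinguishes insertions, deletions, bit flips and misaligned phases, and reconditions the source in every phase. It also cites an edit-distance code [SZ] and a conversion from authentication to key agreement [KR].

### What is new

Our proof has no phases, no case analysis of Eve's operations and no conversion theorem. Challenges go in one direction, and the source is conditioned on leaked information only once. We include the short construction of the code.

**Theorem 1.** *There is an absolute constant $A$ such that the following hold for all $n,k,\ell,\varepsilon$ and all $d\le 2^L$.*

*(a) If $k\ge AL$, there is an efficient protocol by which Alice transmits any $d$-bit message to Bob. He accepts it if Eve is passive, and under any attack he accepts a different message with probability at most $2^{-\ell}$. Alice is deterministic, Bob uses $\Theta(L)$ random bits, and only $O(L)$ of the bits they send depend on $W$.*

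*(b) Let $F:\{0,1\}^n\times\{0,1\}^d\to\{0,1\}^m$ be any explicit strong $(\kappa,\varepsilon/2)$-extractor with $0\le\kappa\le k-AL$. Then there is an efficient $(k,m,2^{-\ell},\varepsilon)$ privacy amplification protocol that uses $\Theta(L)$ random bits and one seed for $F$.*

**Corollary 2.** *There are efficient $(k,m,2^{-\ell},\varepsilon)$ privacy amplification protocols with the following parameters, whenever the stated $m$ is positive.*

*(i) $m=k-O(L)$, using $\Theta(L)$ random bits and a final seed of $O(\log n\cdot\log(n/\varepsilon))$ bits.*

*(ii) $m=(1-\theta)k-O(L)$ for any constant $\theta>0$, using $\Theta(L)$ random bits in total.*

Part (i) gives Li's theorem with random bits counted as in its original proof. It also removes the factor $n^\gamma$ and the hypothesis $k\ge n^\beta$. These improved parameters also follow from [Li23]; our contribution is the elementary proof.

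**A caveat about the final seed.** The proof in [Li10] counts the random bits used for authentication and then invokes [KR]. It never counts the seed that extracts the key. If that seed is counted, we obtain the printed statement for $\ell\ge\log n\cdot\log(n/\varepsilon)$, and for every $\ell$ with the key length in (ii). We do not obtain the printed key length for every $\ell$ under this stricter count, and neither does [Li10]. Doing so would solve an open problem about ordinary extractors (Section 5). By Theorem 1(b), a strong extractor with those parameters is the only missing ingredient.

### The idea

Bob extracts one table from $W$ and asks for a random cell in each row. Each question costs $O(1)$ random bits. The message is encoded in the *lengths* of Alice's replies. If Eve changes the message, then in many rounds she must give Bob more digits than she receives from Alice during that round. What she learned earlier is of little help, because all the replies together are much shorter than the table.

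Challenge–response with extractors comes from [RW], the use of edit-distance codes from [CKOR], and signalling by prefix length from [Li10]. Our complementary lengths resemble Pass's two-slot technique [Pa]. Random lookups in a large table are familiar from the bounded-retrieval model [DLW, Dz].

## 2. Tools

A function $E:\{0,1\}^n\times\{0,1\}^d\to\{0,1\}^m$ is a *strong $(\kappa,\eta)$-extractor* if $(X,E(W,X))$ is $\eta$-close to uniform whenever $W$ has min-entropy at least $\kappa$ and $X$ is an independent uniform seed. *Explicit* means computable in polynomial time.

**Fact [GUV].** *Fix a constant $\theta>0$, and let $\kappa\le n$ be at least a sufficiently large constant times $\log(n/\eta)$. There are explicit strong $(\kappa,\eta)$-extractors with each of these parameter sets:*

- **(E1)** $d=O(\log(n/\eta))$ *and* $m\ge(1-\theta)\kappa$;
- **(E2)** $d=O(\log n\cdot\log(n/\eta))$ *and* $m\ge\kappa-2\log(1/\eta)-O(1)$.

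Theorem 1 needs only (E1), with $\theta=1/2$. We also use the fact that $\mathrm{GF}(2^t)$ can be constructed in time $\mathrm{poly}(t)$ [Sh].

The next lemma is a large-alphabet version of the concatenated code of Schulman and Zuckerman [SZ]; see also [GW]. Put $M=2^{24}$ and $[M]=\{1,\dots,M\}$.

**Lemma 3.** *For every $\lambda$ there is a polynomial-time encoding $\{0,1\}^\lambda\to[M]^N$, with $8\mid N$ and $8\lambda\le N=O(\lambda)$, such that the codewords of two distinct strings have no common subsequence longer than $N/2$.*

*Proof.* Let $t$ be the least multiple of 4 with $2^t\ge4\lambda$. Put $q=2t$, $D=\lceil\lambda/t\rceil$ and $\mathbb F=\mathrm{GF}(2^t)$.

A word in $[M]^q$ shares a subsequence of length $q/8$ with at most $4^qM^{7q/8}=M^q/2^q$ words: choose the positions in both words, then the remaining letters. So greedy search finds $2^q$ words $I(\xi,\zeta)$, indexed by $\mathbb F^2$, no two of which share such a subsequence. This takes time $2^{O(q)}=\mathrm{poly}(\lambda)$.

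View the input as a polynomial $f$ over $\mathbb F$ of degree less than $D$. Its codeword is the concatenation of the blocks $I(\xi,f(\xi))$ over $4D$ fixed distinct points $\xi$. Thus $N=4Dq=8Dt$.

A common subsequence of two codewords moves forward through the blocks of both, so it matches letters within fewer than $8D$ pairs of blocks. Fewer than $D$ pairs consist of equal blocks, since distinct polynomials agree at fewer than $D$ points. Every other pair contributes fewer than $q/8$ letters. The length is therefore at most $Dq+8D\cdot q/8=N/2$. ∎

## 3. The protocol

**Tags and lengths.** Let $\mathbb K=\mathrm{GF}(2^{2L})$. For $y\in\{0,1\}^d$, let $P_y$ be the polynomial of degree less than $d$ whose coefficients are the bits of $y$. A *tag* is an element of $\mathbb K^2$. Encode tags by Lemma 3 with $\lambda=4L$, and put
$$h=N/8\ge L,\qquad T=2N=16h=\Theta(L).$$
If the tag $\tau$ has codeword $(v_1,\dots,v_N)$, define
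$$\mathrm{len}(\tau)=(v_1,\ 2M+1-v_1,\ \dots,\ v_N,\ 2M+1-v_N)\in[2M]^T .$$
An entry of this sequence exceeds $M$ exactly when its position is even.

**Tables.** A *digit* is a string of 21 bits. Put $u=2^{34}$ and $C=2^{17}u$; we do not optimize constants. A *table* is a $T\times C$ array whose cells each hold $2M$ digits. It has $\rho=O(L)$ bits in all.

For large enough $A$, (E1) gives an explicit strong $(k,2^{-L})$-extractor $E$ with seed length $O(L)$ and output truncated to $\rho$ bits. We view its output as a table. We also take $A$ so large that $AL\ge2\rho+L$.

**The steps.** A prime marks a message as received. A malformed $X'$, $Y'$, $\alpha'$ or $c_i'$ is read as a fixed default value.

1. Bob sends a random seed $X$. His table is $R=E(W,X)$, and Alice's is $R'=E(W,X')$.
2. After receiving $X'$, Alice sends a random $Y\in\{0,1\}^d$.
3. After receiving $Y'$, Bob sends a random $\alpha\in\mathbb K$. The parties compute
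$$\tau_A=(\alpha',P_Y(\alpha')),\quad a=\mathrm{len}(\tau_A),\qquad\tau_B=(\alpha,P_{Y'}(\alpha)),\quad b=\mathrm{len}(\tau_B).$$
4. For $i=1,\dots,T$, Bob sends a random $c_i\in[C]$ and waits for an answer. Alice replies with the first $a_i$ digits of $R'[i,c_i']$.
5. Alice outputs $F(W,Y)$. Bob *accepts* if, for every $i$, his $i$-th answer equals the first $b_i$ digits of $R[i,c_i]$. He then outputs $F(W,Y')$; otherwise he outputs $\perp$.

For Theorem 1(a), $Y$ is Alice's message, $F$ is not used, and Bob outputs $Y'$ if he accepts.

Correctness and efficiency are immediate. Bob's random bits are $\omega=(X,\alpha,c_1,\dots,c_T)$, and there are $\Theta(L)$ of them. We regard $\omega$ and $Y$ as sampled in advance. Note that Bob sends nothing except $\omega$, and checks nothing until the end.

## 4. Proof of Theorem 1

*Round $i$* lasts from the moment Bob sends $c_i$ until he receives his $i$-th answer. Each round begins when the previous one ends. During a round, Eve may obtain any number of step 4 replies from Alice. Call round $i$ *short* if these replies contain fewer than $b_i$ digits in total.

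If Alice never computes a tag, we count this as $\tau_A\ne\tau_B$.

### Different tags force many short rounds

**Lemma 4.** *If Bob finishes and $\tau_A\ne\tau_B$, then at least $2h$ rounds are short.*

*Proof.* If Alice has no tag, every round is short. Otherwise let $\sigma$ be the number of short rounds.

At most $\sigma$ rounds contain no reply. There are $T$ rounds and at most $T$ replies, so at most $\sigma$ rounds contain two or more replies. Hence, for at least $N-2\sigma$ indices $i\in[N]$, rounds $2i-1$ and $2i$ each contain exactly one reply and neither is short.

Fix such an $i$. The two replies are consecutive, say Alice's $(j-1)$-th and $j$-th, and
$$a_{j-1}\ge b_{2i-1},\qquad a_j\ge b_{2i}>M .$$
So $j$ is even, which gives $a_{j-1}+a_j=2M+1=b_{2i-1}+b_{2i}$. Therefore $a_{j-1}=b_{2i-1}$. That is, letter $j/2$ of Alice's codeword equals letter $i$ of Bob's.

Since $j$ increases strictly with $i$, the codewords have a common subsequence of length at least $N-2\sigma$. By Lemma 3, $\sigma\ge N/4=2h$. ∎

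### Eve cannot pass many short rounds

**Lemma 5.** *For every fixed value of $Y$, the probability that Bob accepts and at least $2h$ rounds are short is at most $3\cdot2^{-L}$.*

*Proof.* Consider the history of all messages sent and delivered before Bob sends $c_i$. It determines $b_i$. For $c\in[C]$, imagine continuing from this history with $c_i=c$, allowing Alice's replies to be arbitrary strings of the prescribed lengths. Let $\mathcal L_i(c)$ be the set of $i$-th answers that Eve gives Bob in those continuations where round $i$ is short.

This list is determined by the history and $c$. Since Eve is deterministic, her answer is determined by the concatenation of the replies she obtains in the round, which is a string of fewer than $b_i$ digits. Thus
$$|\mathcal L_i(c)|\le\sum_{j=0}^{b_i-1}2^{21j}\le 2^{-20}\cdot2^{21b_i}.\tag{1}$$
Define the *guessable cells* of row $i$ by
$$G_i=\{c\in[C]:\text{the first $b_i$ digits of $R[i,c]$ lie in }\mathcal L_i(c)\},$$
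with $G_i=\emptyset$ if round $i$ never begins.

If Bob accepts, then $c_i\in G_i$ in every short round. So the event in the lemma implies one of the following:

- **(I)** at least $h$ indices $i$ have $c_i\in G_i$ and $|G_i|<u$;
- **(II)** at least $h$ indices $i$ have $|G_i|\ge u$.

*Bounding (I).* Fix $W$, $X$ and $\alpha$. Then $G_i$ depends only on $c_1,\dots,c_{i-1}$. Given these, index $i$ satisfies the condition in (I) with probability at most $u/C=2^{-17}$. There are at most $2^T$ sets of $h$ indices, so
$$\Pr[\mathrm{(I)}]\le2^{T}\,2^{-17h}=2^{-h}.$$

*Bounding (II).* Alice's replies contain at most $21N(2M+1)\le uh/2$ bits in all. Any value of $\omega$ and any string $z\in\{0,1\}^{uh/2}$ define an exchange of messages, in which Alice reads her successive replies from $z$. They therefore determine all the $b_i$ and all the lists, without reference to $W$. Together with a table $R$, they determine sets $G_i(\omega,z,R)$.

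Call $(\omega,R)$ *bad* if, for some $z$, at least $h$ of these sets have size at least $u$. The real exchange arises from some $z$, so (II) implies that $(\omega,R)$ is bad.

Now fix $\omega$ and $z$, and replace $R$ by a uniform table $U$. By (1), the cells are guessable independently, each with probability at most $2^{-20}$. So each row, independently, has at least $u$ guessable cells with probability at most
$$\binom Cu2^{-20u}\le(4C/u)^u\,2^{-20u}=2^{-u}.$$
A union bound over $z$ and over sets of $h$ rows gives
$$\Pr[(\omega,U)\text{ is bad}]\le2^{uh/2}\,2^{16h}\,2^{-uh}\le2^{-h}.$$
Since $E$ is a strong extractor, $(\omega,R)$ is $2^{-L}$-close to $(\omega,U)$. Hence $\Pr[\mathrm{(II)}]\le2^{-h}+2^{-L}$. The lemma follows because $h\ge L$. ∎

### Robustness

Bob receives $Y'$ before he sends $\alpha$. If $Y'\ne Y$ and $\tau_A=\tau_B$, then $\alpha$ is a root of the nonzero polynomial $P_Y-P_{Y'}$. This has probability at most $d/|\mathbb K|\le2^{-L}$. Lemmas 4 and 5 handle the case $\tau_A\ne\tau_B$. So, for every fixed value of $Y$,
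$$\Pr[\text{Bob accepts and }Y'\ne Y]\le4\cdot2^{-L}\le2^{-\ell}.\tag{2}$$
This proves robustness in part (b). It also proves part (a), since only Alice's $O(L)$ bits of replies depend on $W$.

### Extraction

Let $Z=(\omega,R,R')$, where $R'$ is the zero table if Eve never delivers $X'$. Until she delivers $X'$, Eve has seen only parts of $\omega$. So $Z$ is a function of $(W,\omega)$, and $Y$ is independent of $(W,Z)$.

Fix $\omega$, which is independent of $W$. The pair $(R,R')$ takes at most $2^{2\rho}$ values. Those of probability less than $2^{-2\rho-L}$ have total probability at most $2^{-L}$. Given any other value, $W$ has min-entropy at least $k-2\rho-L\ge\kappa$. Hence, with $U_m$ a fresh uniform string,
$$(Z,Y,F(W,Y))\quad\text{is $(\varepsilon/2+2^{-L})$-close to}\quad(Z,Y,U_m).$$

The pair $(Z,Y)$ determines Eve's view and which parties output $\perp$. This proves extraction for Alice. By (2), replacing Bob's key with $F(W,Y)$ whenever he accepts changes his output with probability at most $4\cdot2^{-L}$. So his extraction error is at most $\varepsilon/2+5\cdot2^{-L}\le\varepsilon$. Theorem 1 is proved. ∎

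## 5. Deducing Li's theorem

*Proof of Corollary 2.* We may assume that $k/L$ exceeds a large constant, since otherwise the stated key lengths are not positive. Then $n$, and hence $L$, is large. Apply Theorem 1(b) with $\kappa=\lfloor k-AL\rfloor$, taking $F$ from (E2) for part (i) and from (E1) for part (ii). In both cases $d=O(L^2)$, so $d\le2^L$. ∎

Once $n^\gamma$ exceeds an absolute constant, the key length $k-O(L)$ in part (i) is at least
$$k-n^\gamma(\ell+\log n)-O(\log(1/\varepsilon)).$$
For smaller $n$ this expression is not positive, given a suitable constant in its last term. Truncating a key preserves all three properties, so we obtain the key length in Li's theorem.

We close by justifying our reading of the printed statement. None of the following is used in the proofs above.

**The range of $\varepsilon$.** Suppose a protocol uses $r$ random bits in total, with $m>r$ and $k\le n-r-1$. Let Eve be passive, and fix one value of the random bits. Group the secrets by the first $r+1$ bits of the resulting key, and let $W$ be uniform on a largest group. Then $W$ has min-entropy at least $k$. In a real run that prefix has probability at least $2^{-r}$, against $2^{-r-1}$ for a uniform key. So $\varepsilon\ge2^{-r-1}$, and $r=O(\ell+\log n)$ forces $\log(1/\varepsilon)=O(\ell+\log n)$.

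**The extraction condition.** In [Li10] this condition is written conditionally on $K\ne\perp$. It must be weighted by the probability of that event, as in our definition. Otherwise Eve could violate it by letting a party finish only on one transcript that is bad for the source.

**The final seed.** Suppose the printed statement held with every random bit counted. Take $k=n/2$, $\ell=\lceil\log n\rceil$, $\varepsilon=1/n$ and a passive Eve. Alice's key, as a function of $W$ and all the random bits, would be an explicit extractor with seed length $O(\log n)$ and entropy loss $O(n^\gamma\log n)$.

To our knowledge, the smallest loss known with a logarithmic seed is $k/\mathrm{polylog}(n)$, and only for larger error [DKSS, TU]; see [CW] for a recent account. At low error, even sublinear loss is listed as open in [DR]. Conversely, any explicit strong extractor with seed length $O(L)$ and loss $\Delta$ gives, by Theorem 1(b), a protocol with $\Theta(L)$ random bits in total and loss $\Delta+O(L)$.

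## References

- **[CKOR]** N. Chandran, B. Kanukurthi, R. Ostrovsky, L. Reyzin. Privacy amplification with asymptotically optimal entropy loss. STOC 2010; *J. ACM* 61, 2014.
- **[CW]** K. Cheng, R. Wu. Matrix samplers and quantum-proof extractors: their correspondence and almost-optimal constructions. arXiv:2610.37122.
- **[DKSS]** Z. Dvir, S. Kopparty, S. Saraf, M. Sudan. Extensions to the method of multiplicities, with applications to Kakeya sets and mergers. *SIAM J. Comput.* 42, 2013.
- **[DLW]** G. Di Crescenzo, R. Lipton, S. Walfish. Perfectly secure password protocols in the bounded retrieval model. TCC 2006.
- **[DLWZ]** Y. Dodis, X. Li, T. Wooley, D. Zuckerman. Privacy amplification and non-malleable extractors via character sums. *SIAM J. Comput.* 43, 2014.
- **[DR]** D. Doron, J. Ribeiro. Nearly-linear time seeded extractors with short seeds. arXiv:2411.07473.
- **[DW]** Y. Dodis, D. Wichs. Non-malleable extractors and symmetric key cryptography from weak secrets. STOC 2009.
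- **[Dz]** S. Dziembowski. Intrusion-resilience via the bounded-storage model. TCC 2006.
- **[GUV]** V. Guruswami, C. Umans, S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh–Vardy codes. *J. ACM* 56, 2009.
- **[GW]** V. Guruswami, C. Wang. Deletion codes in the high-noise and high-rate regimes. *IEEE Trans. Inf. Theory* 63, 2017.
- **[KR]** B. Kanukurthi, L. Reyzin. Key agreement from close secrets over unsecured channels. EUROCRYPT 2009.
- **[Li10]** X. Li. On the problem of local randomness in privacy amplification with an active adversary. arXiv:1011.2551.
- **[Li23]** X. Li. Two source extractors for asymptotically optimal entropy, and (many) more. FOCS 2023; arXiv:2303.06802.
- **[Pa]** R. Pass. Bounded-concurrent secure multi-party computation with a dishonest majority. STOC 2004.
- **[RW]** R. Renner, S. Wolf. Unconditional authenticity and privacy from an arbitrarily weak secret. CRYPTO 2003.
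- **[Sh]** V. Shoup. New algorithms for finding irreducible polynomials over finite fields. *Math. Comp.* 54, 1990.
- **[SZ]** L. Schulman, D. Zuckerman. Asymptotically good codes correcting insertions, deletions, and transpositions. *IEEE Trans. Inf. Theory* 45, 1999.
- **[TU]** A. Ta-Shma, C. Umans. Better condensers and new extractors from Parvaresh–Vardy codes. CCC 2012.
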